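\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Val}{Val}
\newcommand{\pE}{\widetilde{\mathbf{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\expm}{\overline{m}}

\title{How to refute a random CSP with one expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a $k$-ary predicate $P$ over a finite alphabet, and suppose that its satisfying assignments support no $t$-wise uniform distribution, where $2\le t\le k$. Allen, O'Donnell, and Witmer (FOCS 2015) proved that a random $\CSP(P)$ instance $\calI$ with $n$ variables and $\widetilde O(n^{t/2})$ constraints can be efficiently $\Omega_k(1)$-refuted. The difficulty lies in odd $t$. There the known proofs either carry out a long analysis of walks, or regularize the instance and then invoke a matrix concentration inequality.

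We give a self-contained proof that rests on one expectation, bounded by a three-item count. The same count serves even and odd $t$, all Fourier degrees up to $t$, and all alphabets. It needs no pruning, no degree bounds, no Chernoff bound, and no theorem about random matrices.

The quantitative form of the theorem is retained. If $P$ is $\delta$-far from supporting a $t$-wise uniform distribution, we certify $\Opt(\calI)\le 1-\delta+\gamma$ from $O_k(n^{t/2}\log n/\gamma^2)$ constraints. The original bound had $\log^5 n$ in place of $\log n$.
\end{abstract}

\section{On proofs of refutation for random CSPs}

A random instance of a nontrivial constraint satisfaction problem (CSP) is far from satisfiable once it has many more constraints than variables. To \emph{refute} the instance is to produce a certificate of this fact. The number of constraints needed to do so efficiently matters for hardness of approximation~\cite{Fei02}, as well as for cryptography and learning theory. Spectral certificates were introduced by Goerdt and Krivelevich~\cite{GK01}, who refuted random $k$-SAT with about $n^{\lceil k/2\rceil}$ clauses. Friedman and Goerdt~\cite{FG01} reached the exponent $3/2$ for $3$-SAT, and Coja-Oghlan, Goerdt, and Lanka~\cite{CGL07} made that refutation strong. Barak and Moitra~\cite{BM16} obtained the exponent $k/2$ for $k$-XOR.

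\paragraph{General predicates.}
Allen, O'Donnell, and Witmer~\cite{AOW15} showed that $\widetilde O(n^{t/2})$ constraints suffice whenever the predicate supports no $t$-wise uniform distribution. For the least such $t$, the exponent is optimal within the Sum-of-Squares (SOS) hierarchy~\cite{KMOW17}. Their proof reduces the problem to $s$-XOR for each $s\le t$. Constraints that agree on the $s$ relevant variables are merged, and the merged weights are controlled by Bernstein's inequality. Three cases follow: $s=1$ is direct, even $s$ uses a known random matrix bound, and odd $s\ge3$ uses Cauchy--Schwarz and a trace computation. Larger alphabets are then handled through a Boolean encoding.

\paragraph{Later proofs.}
The XOR step has been reproved several times, usually as part of a more general result; see Table~\ref{table:proofs}. For even arity, and in the subexponential-time regime of~\cite{RRS17}, simplifications were found by Wein, El~Alaoui, and Moore~\cite{WEM19} and by Ahn~\cite{Ahn20}.

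For odd arity, the simplest argument we know of is due to Abascal, Guruswami, and Kothari, who sketch it for random $3$-XOR in~\cite[Section~2.3]{AGK21}. After Cauchy--Schwarz, it takes three further steps. It deletes constraints until no two share a pair of variables, it bounds the ``butterfly degree'' of every pair of variables, and it applies the matrix Bernstein inequality~\cite{Tro12}. Even arity has a separate argument, and general predicates are reached through the reduction of~\cite{AOW15}. In the present paper, Lemma~\ref{lem:moment} replaces those three steps and the even case together. It is proved from scratch in about half a page.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{|l|l|X|l|}
\hline
Reference & $m/n^{t/2}$ & Tools for odd $t$, after Cauchy--Schwarz & Also covers \\ \hline\hline
\cite{AOW15} & $\log^5 n$ & Truncation of weights, trace method with case analysis & \\ \hline
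\cite{AGK21} & polylog & Pruning, degree bounds, matrix Bernstein & Semirandom \\ \hline
\cite{HKM23} & $\log n$ & Hypergraph decomposition, reweighting, edge deletion, encoding of walks & Semirandom, more time \\ \hline
\cite{dT23} & $O(1)$ & Ihara--Bass formula, non-backtracking walks ($t=k$) & \\ \hline
\cite{CdX26} & $\sqrt{\log n}$ & Kikuchi matrices for odd-order tensors & No literals, more time \\ \hline
\cite{SH26} & $O(1)$ & Normalized Kikuchi matrices, sharp count of walks & More time \\ \hline
This paper & $\log n$ & One expectation, the same as for even $t$ & \\ \hline
\end{tabularx}
\caption{Proofs of the theorem or of its XOR step, for fixed arity and accuracy. ``More time'' means that the work also trades running time for density. Several of these results are stronger than ours; our aim is the simplest proof.}
\label{table:proofs}
\end{table}

\section{Our results and techniques}

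We first state the results informally, with the alphabet size treated as a constant. Definitions are in Section~\ref{sec:prelims}, and the whole proof is in Section~\ref{sec:proof}. The first statement is~\cite[Theorem~2.4]{AOW15}, with a single logarithm.

\begin{theorem}[Main]\label{thm:main}
Let $2\le t\le k$, and suppose that the $k$-ary predicate $P$ is not $t$-wise supporting. Then random $\CSP(P)$ can be $\Omega_k(1)$-refuted in polynomial time, with high probability, once the number of constraints is a large enough multiple of $n^{t/2}\log n$.
\end{theorem}

We deduce it from the following version of~\cite[Theorem~4.9]{AOW15}, made precise in Theorem~\ref{thm:refute}.

\begin{theorem}\label{thm:quant-intro}
If $P$ is $\delta$-far from $t$-wise supporting, then $k^{O(t)}n^{t/2}\log n/\gamma^2$ random constraints suffice to certify $\Opt(\calI)\le1-\delta+\gamma$ in polynomial time, with high probability.
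\end{theorem}

For $t=k$ we may take $\delta=1-\E[P]$, so this includes strong refutation of every predicate.

As in~\cite{AOW15}, we certify that the distribution of inputs to $P$ has small low-degree Fourier coefficients under every assignment. Two choices make this short.

The first is to regard a constraint as a $k$-tuple of literals and to give \emph{every possible constraint its own weight}, namely its centered indicator. Nothing is merged, so all weights are bounded by~$1$. Fix $t$ of the $k$ positions. Every Fourier coefficient supported on them is then a trilinear form in one and the same array of weights. A coefficient of degree less than $t$ simply has some constant factors. When $t$ is even, the third index of the form takes a single value. So one matrix $M$ controls all of these coefficients.

The second is to bound the moments of $M$ by \emph{first fixing which constraints are repeated}. The number of terms with a given pattern of repetitions is bounded one coordinate at a time, and every distinct constraint turns out to contribute the same factor $K\approx m/n^{t/2}$. As a result, the normalized moments of $M$ are at most the central moments of a single Poisson variable of mean $K$. This holds in expectation for the instance as drawn, so there are no irregularities to remove beforehand.

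\begin{example}
For $3$-SAT, the algorithm forms one $4n^2\times4n^2$ matrix indexed by pairs of literals, and compares one trace with a threshold. This certifies $\Opt(\calI)\le\frac78+\gamma$ from $O(n^{3/2}\log n/\gamma^2)$ clauses.
\end{example}

\subsection{Ideas taken from earlier work}

The Cauchy--Schwarz step and the matrix it produces come from~\cite{FG01,CGL07,BM16,AOW15}, and the trace method is classical~\cite{FK81}. Sorting the terms of a trace by their repeated constraints also appears in~\cite{RRS17,Ahn20}, and comparing a large random matrix with a small one through moments appears in~\cite{BvH16}. The first two items of our count correspond to two claims in the proof of~\cite[Lemma~A.5]{AOW15}. There they are competing lower bounds on the number of distinct weights, which lead to a case analysis; here they bound separate factors of a product. Centered indicators are used for hypergraphs in~\cite[Appendix~C]{AOW15}. Lemma~\ref{lem:repair} is a form of the mixing argument of Alon, Goldreich, and Mansour~\cite{AGM03} (see also~\cite{OZ18}), and Lemma~\ref{lem:gap} follows~\cite[Corollary~3.17]{AOW15}. Our contribution is the arrangement that reduces all cases to one short count. None of these works is used as a black box.

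\section{Preliminaries and notation}\label{sec:prelims}

\subsection{Constraint satisfaction problems}

Fix $q\ge2$ and $2\le t\le k$, and let $P:\Z_q^k\to\{0,1\}$. The Boolean case is $q=2$.

\begin{definition}
A \emph{literal} is a pair $(i,s)\in\Lambda=[n]\times\Z_q$. Its value under an assignment $x\in\Z_q^n$ is $x_i+s$. A \emph{constraint} is an element $u$ of $U=\Lambda^k$, and $x(u)\in\Z_q^k$ lists the values of its literals. An \emph{instance} is a set $\calI\subseteq U$ of size $m$. The \emph{induced distribution} $\calD_{\calI,x}$ is the law of $x(u)$ for a uniformly random $u\in\calI$. We put $\Val_\calI(x)=\E_{z\sim\calD_{\calI,x}}[P(z)]$ and $\Opt(\calI)=\max_x\Val_\calI(x)$.
\end{definition}

Note that for every $x$, if $u$ is uniform on all of $U$ then $x(u)$ is uniform on $\Z_q^k$.

The random model of~\cite{AOW15} is $\calF_P(n,p)$, which includes each $u\in U$ independently with probability~$p$. The expected number of constraints is $\expm=p|U|$. We also treat the \emph{fixed-size model}, in which $\calI$ is a uniformly random $m$-element subset of $U$.

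\subsection{Algorithms and refutations}

An algorithm \emph{certifies} a statement about $\calI$ if it either asserts the statement or outputs ``fail'', and there is no instance on which it asserts the statement falsely. (On an input with a repeated constraint, which neither model produces, our algorithms output ``fail''.) To \emph{$\delta$-refute} is to certify $\Opt(\calI)\le1-\delta$. ``With high probability'' means that the probability of ``fail'' tends to $0$ as $n\to\infty$. Our algorithms are deterministic and run in time $(qn)^{O(k)}$.

\subsection{$t$-wise uniformity}

For $\sigma\in\Z_q^k$ let $\chi_\sigma(z)=e^{2\pi i\langle\sigma,z\rangle/q}$, and for a distribution $\calD$ on $\Z_q^k$ let $\widehat\calD(\sigma)=\E_{z\sim\calD}[\chi_\sigma(z)]$. Let $\Sigma$ be the set of $\sigma$ having between $1$ and $t$ nonzero coordinates, and put
\[
R=|\Sigma|\le\min\{(k(q-1))^t,\;q^k\}.
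\]
A distribution is \emph{$t$-wise uniform} if each of its marginals on $t$ coordinates is uniform. By Fourier inversion, this holds exactly when $\widehat\calD$ vanishes on $\Sigma$.

\begin{definition}
The predicate $P$ is \emph{$t$-wise supporting} if some $t$-wise uniform distribution has $\E[P]=1$. It is \emph{$\delta$-far from $t$-wise supporting} if all of them have $\E[P]\le1-\delta$.
\end{definition}

\begin{definition}
An instance $\calI$ is \emph{$(\eps,t)$-quasirandom} if $|\widehat{\calD_{\calI,x}}(\sigma)|\le\eps$ for all $x\in\Z_q^n$ and $\sigma\in\Sigma$.
\end{definition}

\section{From one trace to quasirandomness and refutation}\label{sec:proof}

\subsection{A certificate for trilinear forms}

Suppose that $U$ is written as a product $A\times B\times C\times W$, with $|A|=|B|=N$ and $|C|=L$. Denote the first three coordinates of $u\in U$ by $a_u,b_u,c_u$. Given real weights $(\xi_u)_{u\in U}$, define the $N^2\times N^2$ matrix $M$ by
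\begin{equation}\label{eq:M}
M_{(a,a'),(b,b')}=\sum_{\substack{u\ne v,\ \ c_u=c_v\\ (a_u,a_v)=(a,a'),\ \ (b_u,b_v)=(b,b')}}\xi_u\xi_v ,
\end{equation}
where the sum is over ordered pairs $(u,v)\in U^2$. We write $\|M\|$ for its operator norm.

\begin{lemma}\label{lem:cs}
For all complex functions $f,g,h$ on $A,B,C$ that are bounded by $1$ in absolute value,
\[
\Bigl|\sum_{u\in U}\xi_u f(a_u)g(b_u)h(c_u)\Bigr|^2\le L\Bigl(\sum_{u\in U}\xi_u^2+N^2\|M\|\Bigr).
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the left side is at most $L\sum_{c\in C}\bigl|\sum_{u:\,c_u=c}\xi_uf(a_u)g(b_u)\bigr|^2$. Expand the squares as a sum over pairs $(u,v)$. The pairs with $u=v$ give at most $\sum_u\xi_u^2$. The others give $(f\otimes\bar f)^\top M(g\otimes\bar g)$, and both of these vectors have length at most $N$.
\end{proof}

The next lemma is the heart of the paper. Its proof is in Section~\ref{sec:moment}.

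\begin{lemma}\label{lem:moment}
Let the $\xi_u$ be independent, with $\E[\xi_u]=0$, $\E[\xi_u^2]\le\rho$, and $|\xi_u|\le1$. Put $K=\rho|U|/(N\sqrt L)$. Then for every positive integer $r\le K/2$,
\[
\E\bigl[\tr((MM^\top)^r)\bigr]\le N^2(2erK)^{2r}.
\]
\end{lemma}

\subsection{Certifying $(\eps,t)$-quasirandomness}

In this subsection and the next, $r=\lceil2k\ln(qn)\rceil$, so that $e^{-2r}\le|U|^{-4}$.

\begin{theorem}\label{thm:quasi}
Let $0<\eps\le1$ and $m_0=16r(qn)^{t/2}/\eps^2$. There is an efficient algorithm certifying that $\calI$ is $(\eps,t)$-quasirandom. It fails with probability at most $2/|U|$ in the fixed-size model when $m\ge m_0$, and with probability at most $2/|U|+4/\expm$ under $\calF_P(n,p)$ when $\expm\ge2m_0$.
\end{theorem}

\begin{proof}
Let $\rho=m/|U|$ and $\xi_u=\mathbf 1_{\{u\in\calI\}}-\rho$. For each $T\subseteq[k]$ of size $t$, split $T$ into three groups of sizes $\lfloor t/2\rfloor$, $\lfloor t/2\rfloor$, and $t\bmod2$. Let $a_u,b_u,c_u$ be the tuples of literals of $u$ in these groups, and let the fourth coordinate hold the literals outside $T$. (An empty group gives a one-point set.) Then
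\[
N\sqrt L=(qn)^{t/2},\qquad L\le N,\qquad K=\frac{m}{N\sqrt L}.
\]
Let $M_T$ be the matrix~\eqref{eq:M}. The algorithm asserts quasirandomness if $m\ge m_0$, that is, $K\ge16r/\eps^2$, and
\begin{equation}\label{eq:test}
\tr((M_TM_T^\top)^r)\le(15rK)^{2r}\quad\text{for every }T.
\end{equation}
Both sides of~\eqref{eq:test} are rational, so the test can be carried out exactly.

\paragraph{The assertion is never false.}
Fix $x$ and $\sigma\in\Sigma$, and choose $T$ containing the support of $\sigma$. Since $\sum_{u\in U}\chi_\sigma(x(u))=0$, we have
\[
m\,\widehat{\calD_{\calI,x}}(\sigma)=\sum_{u\in U}\xi_u\,\chi_\sigma(x(u)).
\]
Now $\chi_\sigma(x(u))$ is a product of roots of unity, one for each literal of $u$ in $T$. It therefore has the form $f(a_u)g(b_u)h(c_u)$ required by Lemma~\ref{lem:cs}. Moreover $\sum_u\xi_u^2=m(1-\rho)\le m$, and~\eqref{eq:test} gives $\|M_T\|\le15rK$. Hence
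\[
|\widehat{\calD_{\calI,x}}(\sigma)|^2\le\frac{L(m+15rKN^2)}{m^2}=\frac{\sqrt L}{NK}+\frac{15r}{K}\le\frac{16r}{K}\le\eps^2 .
\]

\paragraph{The algorithm rarely fails.}
Fix $m\ge m_0$, which fixes $\rho$ and $K\ge 2r$. Suppose first that each constraint is included independently with probability $\rho$. By Lemma~\ref{lem:moment}, Markov's inequality, and $2e^2<15$, the test~\eqref{eq:test} is violated with probability at most $\binom kt N^2e^{-2r}\le|U|^{-2}$. Conditioning on $|\calI|=m$ yields the fixed-size model. This event has probability at least $1/(|U|+1)$, because $m$ is a most likely value of $|\calI|$. So the failure probability in the fixed-size model is at most $2/|U|$.

Finally, $\calF_P(n,p)$ is a mixture of fixed-size models, and $\Pr[m<\expm/2]\le4/\expm$ by Chebyshev's inequality.
\end{proof}

\subsection{Refutation of predicates that are not $t$-wise supporting}

Small Fourier coefficients can be cancelled by adding a small amount of mass.

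\begin{lemma}\label{lem:repair}
Let $\calD$ be a distribution on $\Z_q^k$ and let $\eta=\sum_{\sigma\in\Sigma}|\widehat\calD(\sigma)|$. There is a $t$-wise uniform distribution $\calD'$ with $\calD\le(1+\eta)\calD'$ pointwise.
\end{lemma}

\begin{proof}
Let $\phi(z)=q^{-k}\bigl(\eta-\sum_{\sigma\in\Sigma}\widehat\calD(\sigma)\overline{\chi_\sigma(z)}\bigr)$. This is real because $\Sigma=-\Sigma$, and nonnegative by the triangle inequality. Orthogonality of characters gives $\sum_z\phi(z)=\eta$ and $\sum_z\phi(z)\chi_\sigma(z)=-\widehat\calD(\sigma)$ for $\sigma\in\Sigma$. Take $\calD'=(\calD+\phi)/(1+\eta)$.
\end{proof}

\begin{theorem}\label{thm:refute}
Let $P$ be $\delta$-far from $t$-wise supporting and let $0<\gamma\le1$. There is an efficient algorithm that certifies $\Opt(\calI)\le1-\delta+\gamma$ with high probability for $\calI\sim\calF_P(n,p)$, provided
\[
\expm\ge\frac{32\,rR^2(qn)^{t/2}}{\gamma^2}.
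\]
Half as many constraints suffice in the fixed-size model.
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:quasi} with $\eps=\gamma/R$. If it succeeds, then for every $x$ Lemma~\ref{lem:repair} applies to $\calD_{\calI,x}$ with $\eta\le\gamma$. Since $P\ge0$,
\[
\Val_\calI(x)\le(1+\gamma)\E_{z\sim\calD'}[P(z)]\le(1+\gamma)(1-\delta)\le1-\delta+\gamma.\qedhere
\]
\end{proof}

The threshold is at most $k^{O(t)}n^{t/2}\log n/\gamma^2$ for fixed $q$, which proves Theorem~\ref{thm:quant-intro}. It is also at most $q^{O(k)}n^{t/2}\log n/\gamma^2$, which covers the large-alphabet statement in~\cite[Appendix~B]{AOW15}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $t$-wise uniform distributions form a compact set. So a predicate that is not $t$-wise supporting is $\delta$-far from it for some $\delta>0$. There are finitely many predicates for given $k$ and $q$, so one $\delta$ works for all such predicates. Apply Theorem~\ref{thm:refute} with $\gamma=\delta/2$.
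\end{proof}

The following optional lemma makes $\delta$ explicit. For $q=2$ it gives the value $2^{-\widetilde O(k^t)}$ of~\cite{AOW15}.

\begin{lemma}\label{lem:gap}
If $P$ is not $t$-wise supporting, then it is $\delta$-far from $t$-wise supporting for $\delta=q^{-t}/(R+1)!$.
\end{lemma}

\begin{proof}
The $t$-wise uniform distributions form a polytope $\{\calD\ge0: H\calD=q^{-t}\mathbf 1\}$, where each row of the $0/1$ matrix $H$ indicates one setting of $t$ coordinates. These rows lie in the span of $1$ and the $\chi_\sigma$ with $\sigma\in\Sigma$, so $H$ has rank at most $R+1$. The mass on $P^{-1}(0)$ is minimized at a vertex, where it is positive. The nonzero entries of a vertex solve a nonsingular square subsystem of order at most $R+1$, whose determinant is at most $(R+1)!$ in absolute value. By Cramer's rule, each of them is at least $\delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moment}}\label{sec:moment}

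Recall that $K=\rho|U|/(N\sqrt L)=\rho N\sqrt L\,|W|\ge2r$, and that we must show $\E[\tr((MM^\top)^r)]\le N^2(2erK)^{2r}$.

\begin{proof}
Multiplying out the trace and substituting~\eqref{eq:M} gives
\[
\tr((MM^\top)^r)=\sum\ \prod_{i=1}^{2r}\xi_{u_i}\xi_{v_i}.
\]
The sum is over the sequences $(u_1,\dots,u_{2r},v_1,\dots,v_{2r})\in U^{4r}$ such that, for each $i$ modulo $2r$:
\begin{enumerate}
\item[(i)] $u_i$ and $v_i$ are distinct and have the same $C$-coordinate;
\item[(ii)] $u_i$ and $u_{i+1}$ have the same $B$-coordinate if $i$ is odd and the same $A$-coordinate if $i$ is even, and likewise for $v_i$ and $v_{i+1}$.
\end{enumerate}
The \emph{pattern} of a sequence is the partition of its $4r$ positions according to which element of $U$ they hold. If the pattern has a block of size one, the term has expectation zero. So fix a pattern with $d$ blocks, each of size at least two; in particular $d\le2r$. Each term with this pattern has expectation at most $\rho^d$, since $|\E[\xi_u^j]|\le\E[\xi_u^2]\le\rho$ for $j\ge2$.

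A sequence with this pattern is specified by one element of $U$ per block. We count the choices coordinate by coordinate.
\begin{itemize}
\item \emph{At most $N^{d+2}$ choices in $A\times B$.} Read the sequence from left to right. Except at $u_1$ and $v_1$, condition~(ii) copies one of these two coordinates from the preceding position. So each block has at most $N$ choices when it first appears, apart from at most two blocks that have $N^2$.
\item \emph{At most $L^{d/2}$ choices in $C$.} Join two blocks if, for some $i$, they contain the positions of $u_i$ and $v_i$. By~(i), every block is joined to a different block, and joined blocks share their $C$-coordinate. So there are at most $d/2$ connected components, each with one value to choose.
\item \emph{At most $|W|^d$ choices in $W$.}
\end{itemize}
The pattern therefore contributes at most $N^2(\rho N\sqrt L\,|W|)^d=N^2K^d$.

There are at most $d^{4r}/d!\le(2r)^{4r}/d!$ patterns with $d$ blocks. Also $K^d\le(K/2r)^{2r}(2r)^d$, because $d\le2r\le K$. Summing over $d$,
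\[
\E\bigl[\tr((MM^\top)^r)\bigr]\le N^2(2r)^{4r}\sum_{d=1}^{2r}\frac{K^d}{d!}\le N^2(2rK)^{2r}\sum_{d=1}^{2r}\frac{(2r)^d}{d!}\le N^2(2erK)^{2r}.\qedhere
\]
\end{proof}

\begin{remark}
Let $Z$ be Poisson with mean $K$. All of its cumulants equal $K$, so the sum of $K^d$ over the patterns with no block of size one is exactly $\E[(Z-K)^{4r}]$. The count thus shows that $N^{-2}\E[\tr((MM^\top)^r)]\le\E[(Z-K)^{4r}]$. It also explains the half-integer exponent for odd $t$: the leftover literal is always shared by at least two distinct constraints, so it costs each of them only $\sqrt{qn}$.
\end{remark}

\section{SOS refutations}

The Boolean refutations of~\cite{AOW15} can be carried out in degree-$2k$ SOS, and so can ours. Let $q=2$ and identify assignments with $\{-1,1\}^n$. A \emph{degree-$2k$ pseudo-expectation} is a linear functional $\pE$ on the functions of degree at most $2k$ on this cube, with $\pE[1]=1$ and $\pE[F^2]\ge0$ whenever $\deg F\le k$.

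\begin{theorem}
Whenever the algorithm of Theorem~\ref{thm:refute} succeeds, every degree-$2k$ pseudo-expectation satisfies $\pE[\Val_\calI(x)]\le1-\delta+\gamma$.
\end{theorem}

\begin{proof}
Let $\calD(z)=\pE[\calD_{\calI,x}(z)]$. This is a probability distribution, since $\calD_{\calI,x}(z)$ is an average of $0/1$-valued functions of degree at most $k$, each equal to its own square. By linearity, $\pE[\Val_\calI(x)]=\E_{z\sim\calD}[P(z)]$ and $m\widehat\calD(\sigma)=\pE[F]$, where $F=\sum_u\xi_uf(a_u)g(b_u)h(c_u)$ and the values of $f,g,h$ are now signed monomials in $x$.

We have $\pE[F]^2\le\pE[F^2]$. The proof of Lemma~\ref{lem:cs} needs only the inequalities $(\sum_cY_c)^2\le L\sum_cY_c^2$ and $y^\top My'\le\frac12\|M\|(\|y\|^2+\|y'\|^2)$, with $y=f\otimes f$ and $y'=g\otimes g$. Each asserts that a positive semidefinite quadratic form in polynomials of degree at most $t$ is nonnegative, so each holds under $\pE$. Hence $|\widehat\calD(\sigma)|\le\gamma/R$ for all $\sigma\in\Sigma$, as in Theorem~\ref{thm:quasi}. Now apply Lemma~\ref{lem:repair} to $\calD$.
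\end{proof}

\section{Directions for future work}

The remaining factor of $\log n$ is known to be unnecessary for XOR~\cite{dT23,SH26}, but the proofs are much longer than the one given here. Removing it requires a different certificate, because at constant $K$ the heaviest rows of $M$ already make $\|M\|$ unbounded. We would like to know whether some modified matrix admits an equally short count.

Our count also uses the randomness of the scopes in an essential way. It would be interesting to find a proof of the semirandom theorem of~\cite{AGK21} that avoids decomposing the instance.

\end{document}
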